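\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\usepackage[a4paper,margin=2.5truecm]{geometry}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dive}{div}
\def\eps{{\varepsilon}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\M{\mathcal{M}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\title{The gradient term in the Lieb--Thirring inequality\\ and the shape of optimal potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
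We determine the asymptotic shape of the potentials which maximize the Riesz means $\sum|\lambda_j|^\gamma$ of a Schr\"odinger operator. For $\gamma\ge3/2$ and $\gamma+d/2>5/2$ we add a positive gradient term to the Lieb--Thirring inequality, keeping its sharp constant. For $\gamma>2$ we show that the rescaled deficit $\Gamma$-converges to the Weizs\"acker energy. This yields two-term asymptotics for the finite-rank Lieb--Thirring constants and for the problem with prescribed support, together with the limit of the optimal potentials. For $\gamma=1$ and $d\ge3$ we prove that every regular potential satisfies the Lieb--Thirring conjecture at large coupling, with no assumption on its periodic orbits.
\end{abstract}

\section{Introduction}\label{sintro}

A basic design problem in spectral theory asks how a potential well of given size should be shaped in order to bind as strongly as possible. If $\lambda_1(V)\le\lambda_2(V)\le\dots$ are the negative eigenvalues of $-\Delta-V(x)$ in $\R^d$, it reads
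\be\label{genpb}
\max\Big\{\sum_{j\le N}|\lambda_j(V)|^\gamma\ :\ V\in\A,\ \int V^p\,dx\le M\Big\},\qquad p=\gamma+\frac d2,
\ee
where $N\in\N\cup\{\infty\}$ and $\A$ is a class of nonnegative potentials.

The classical instance is $N=\infty$ with no further constraint; the supremum is then $L_{\gamma,d}M$, where $L_{\gamma,d}$ is the best constant in the inequality of Lieb and Thirring \cite{LT}. For $\gamma\ge3/2$ this constant equals the semiclassical one $L^{cl}_{\gamma,d}$, by \cite{LT,AL} when $d=1$ and by Laptev and Weidl \cite{LW} in general. The one-dimensional range $1/2<\gamma<3/2$ has recently been settled in \cite{RS,OAI}. The conjecture that $L_{1,d}=L^{cl}_{1,d}$ for $d\ge3$ is known up to a factor $2/\sqrt3$ \cite{RS}. We refer to \cite{FLW} for the subject and to \cite{FHN} for results on special potentials. When the constant is semiclassical, it says nothing about the shape of good potentials: by Weyl's law, {\it every} profile is optimal to leading order at large coupling.

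Maximizers exist as soon as the problem is constrained. Bouchitt\'e and Buttazzo \cite{BB} obtained them when the support is confined to a compact set, and Frank, Gontier and Lewin \cite{FGL} in the whole space when $N$ is finite. In \cite{FGLper,FGL} it is proposed that, as $N\to\infty$, the latter may converge to a periodic, possibly constant, potential. Apart from the one-dimensional cases $\gamma\le3/2$, we are not aware of a result describing either family of maximizers, or the rate of convergence of the optimal values, for large $M$ or $N$. Numerical experiments can be found in \cite{Lev,FGLper}.

Here we answer these questions by going to the next order. For a fixed smooth potential the first correction to Weyl's law is a gradient term of Weizs\"acker type, found by Kirzhnits \cite{Kir} and justified by Helffer and Robert \cite{HR1,HR2}. Such an expansion cannot be applied to maximizers, which depend on the parameter and may oscillate or concentrate on the scale of the wavelength. Theorem \ref{thineq} is an inequality, valid for all potentials, in which a gradient term appears with the favourable sign next to the sharp constant. Theorem \ref{thgamma} recovers the exact coefficient in the sense of $\Gamma$-convergence. The two design problems are solved asymptotically in Theorems \ref{thrank} and \ref{thsupp}. Finally, Theorem \ref{thone} concerns $\gamma=1$, where periodic orbits contribute at the same order as the gradient term; we show that they never outweigh it if $d\ge3$.

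Our starting point is the trace identity of Harrell and Stubbe \cite{HS1,HS2}, and Stubbe's monotonicity with respect to the Planck constant \cite{Stu}. The new step is to bound from below the remainder which is discarded there. The Cauchy--Schwarz argument used for this is modelled on the comparison between classical and quantum Fisher information \cite{BC}. Gradient terms also occur in the kinetic inequalities of \cite{Nam,SS}, where they are errors of the opposite sign. For $\gamma=1$ we borrow the Beurling--Selberg majorants of analytic number theory.

Integrals and function spaces with no domain indicated refer to $\R^d$. All potentials are real, $t_\pm=\max\{\pm t,0\}$, and $L^p_+$ is the cone of nonnegative functions of $L^p$.

\section{Presentation of the problem}\label{spres}

Throughout the paper we set
$$p=\gamma+\frac d2,\qquad q=\frac{2p}{p-1},\qquad L=L^{cl}_{\gamma,d}=\int\big(1-|\xi|^2\big)_+^\gamma\,\frac{d\xi}{(2\pi)^d},\qquad L_0=\frac{|B_1|}{(2\pi)^d}.$$
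Note that $q>2$ is below the critical Sobolev exponent. For $\eps>0$ let
$$R_\eps(V)=\eps^d\Tr\big(-\eps^2\Delta-V\big)_-^\gamma .$$
The sharp Lieb--Thirring inequality \cite{LW} states that
\be\label{LW}
R_\eps(V)\le L\int V_+^p\,dx\qquad\forall\gamma\ge3/2.
\ee
We also use its partial version from the same paper: writing $x=(y,z)\in\R^k\times\R^{d-k}$,
\be\label{lift}
\Tr(-\Delta-V)_-^\gamma\le L^{cl}_{\gamma,k}\int_{\R^k}\Tr\big(-\Delta_z-V(y,\cdot)\big)_-^{\gamma+k/2}\,dy\qquad\forall\gamma\ge3/2,
\ee
and $L^{cl}_{\gamma,k}L^{cl}_{\gamma+k/2,d-k}=L$.

The two functionals to be compared are the rescaled deficit
$$D_\eps(V)=\frac1{\eps^2}\Big(\int V_+^p\,dx-\frac1LR_\eps(V)\Big)$$
and, for $p>2$ and $V\ge0$, the Weizs\"acker energy
$$W(V)=\frac{p(p-2)}{3(p-1)}\int\big|\nabla V^{(p-1)/2}\big|^2\,dx=\frac{p(p-1)(p-2)}{12}\int_{\{V>0\}}V^{p-3}|\nabla V|^2\,dx.$$
The first expression is the definition, with $W(V)=+\infty$ if the gradient is not in $L^2$. We call a potential {\it regular} if it is smooth, is positive somewhere, equals a negative constant outside a compact set, and has $0$ as a regular value. The expansion of Helffer and Robert \cite{HR1} gives, for $\gamma>1$ and $p>2$,
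\be\label{HR}
\lim_{\eps\to0}D_\eps(V)=W(V_+)\qquad\text{for every regular }V.
\ee
We finally introduce the constant
\be\label{beta}
\beta=\max_{k=0,\dots,d-1}\ \frac{d-k}{3d}\cdot\frac{2\gamma+k-4}{2\gamma+k-2},
\ee
which for $\gamma\ge3/2$ is positive exactly when $p>5/2$. In dimension $d\ge3$ this is the whole range of \eqref{LW}.

\begin{theo}\label{thineq}
Let $\gamma\ge3/2$, $p>5/2$, $V\in L^p$ and $N\in\N\cup\{\infty\}$. Let $\psi_j$ be real orthonormal eigenfunctions associated with the $\lambda_j=\lambda_j(V)$, and define $U\ge0$ by $pL\,U^{p-1}=\gamma\sum_{j\le N}|\lambda_j|^{\gamma-1}\psi_j^2$. Then
\be\label{main}
\frac1L\sum_{j\le N}|\lambda_j|^\gamma+\int|V_+-U|^p\,dx+p\beta\int\big|\nabla U^{(p-1)/2}\big|^2\,dx\le\int V_+^p\,dx.
\ee
\end{theo}

\begin{theo}\label{thgamma}
Let $\gamma>2$ and $\eps_i\to0$.
\begin{itemize}
\item[(i)] A bounded sequence $(V_i)$ in $L^p_+$ with $\sup_iD_{\eps_i}(V_i)<\infty$ is relatively compact in $L^p_{loc}$.
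\item[(ii)] If $V_i\in L^p_+$ and $V_i\to V$ in $L^p_{loc}$, then $\liminf_iD_{\eps_i}(V_i)\ge W(V)$.
\item[(iii)] For every $V\in L^p_+$ there are $V_i\in L^p_+$ with $V_i\to V$ in $L^p$ and $D_{\eps_i}(V_i)\to W(V)$.
\end{itemize}
\end{theo}

The first design problem is the one of \cite{FGL}, where it is shown that the maximum
\be\label{LN}
L^{(N)}=\max\Big\{\frac1N\sum_{j\le N}|\lambda_j(V)|^\gamma\ :\ V\in L^p_+,\ \int V^p\,dx=N\Big\}
\ee
is attained. By scaling, $L^{(N)}$ is the best constant in the Lieb--Thirring inequality for the $N$ lowest eigenvalues. Its limit problem turns out to be of Gagliardo--Nirenberg type:
\be\label{kappa}
\kappa=\inf\Big\{\frac{W(V)\,\big(L_0\int V^{d/2}\,dx\big)^{2/d}}{\int V^p\,dx}\ :\ V\in L^p_+,\ V\ne0\Big\}.
\ee

\begin{theo}\label{thrank}
If $\gamma\ge3/2$ and $p>5/2$, then $L-L^{(N)}$ lies between two positive multiples of $N^{-2/d}$ for large $N$. If $\gamma>2$, then
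$$L^{(N)}=L\Big(1-\kappa N^{-2/d}+o(N^{-2/d})\Big).$$
Moreover, if $\gamma>2$ and $V_N$ are maximizers of \eqref{LN}, then up to translations and subsequences $V_N(N^{1/d}\,\cdot)$ converges strongly in $L^p$ to a minimizer $V$ of \eqref{kappa} with $\int V^p\,dx=L_0\int V^{d/2}\,dx=1$.
\end{theo}

The second design problem is the one of \cite{BB}.

\begin{theo}\label{thsupp}
Let $\gamma>2$, let $K$ be the closure of a bounded Lipschitz domain $\Omega$, and let
\be\label{lane}
\mu(\Omega)=\min\Big\{\int_\Omega|\nabla u|^2\,dx\ :\ u\in H^1_0(\Omega),\ \int_\Omega|u|^q\,dx=1\Big\}.
\ee
Then, as $M\to\infty$,
$$\max\Big\{\sum_j|\lambda_j(V)|^\gamma\ :\ V\ge0,\ \spt V\subset K,\ \int V^p\,dx\le M\Big\}=LM\Big(1-\frac{p(p-2)}{3(p-1)}\,\frac{\mu(\Omega)+o(1)}{M^{1/p}}\Big).$$
If $V_M$ are optimal potentials, then up to subsequences $M^{-1/p}V_M\to u^{2/(p-1)}$ strongly in $L^p$, where $u\ge0$ is a minimizer of \eqref{lane}.
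\end{theo}

For $\gamma=1$ the limit \eqref{HR} holds when the periodic orbits of zero energy form a null set, but it may fail otherwise \cite{HR1,HR2}. For $\gamma<1$, periodic orbits are in fact the source of the counterexample to $L_{\gamma,d}=L^{cl}_{\gamma,d}$ given in \cite{HR2}.

\begin{theo}\label{thone}
Let $\gamma=1$ and $d\ge3$. For every regular potential $V$,
$$\liminf_{\eps\to0}D_\eps(V)\ge\Big(1-\frac{d-1}{d(d-2)}\Big)W(V_+)>0.$$
In particular $\sum_j|\lambda_j(\alpha V)|<L^{cl}_{1,d}\int(\alpha V)_+^{1+d/2}\,dx$ for all sufficiently large $\alpha$.
\end{theo}

\begin{rema}
Two questions are left open. For $\gamma\le2$ we do not identify the $\Gamma$-limit, and Theorem \ref{thrank} only gives the order of $L-L^{(N)}$. And since the threshold for $\alpha$ in Theorem \ref{thone} depends on $V$, that theorem does not prove the Lieb--Thirring conjecture.
\end{rema}

\begin{rema}
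By \eqref{HR}, inequality \eqref{main} cannot hold with $\beta$ larger than $\frac{p-2}{3(p-1)}$. The value \eqref{beta} is thus asymptotically optimal as $p\to\infty$: it tends to $1/3$, as one sees by taking $k=0$ for large $\gamma$ and $k\sim\sqrt d$ for large $d$.
\end{rema}

\begin{rema}\label{local}
On the scale of the wavelength the optimal potentials become constant, in agreement with the scenario of \cite{FGLper}. Precisely, for $\gamma\ge3/2$ and $p>5/2$, suitable translates of the maximizers $V_N$ converge in $L^p_{loc}$, along a subsequence, to a positive constant. This is shown in the proof of Theorem \ref{thrank}.
\end{rema}

\begin{exam}
For $d=1$ problem \eqref{kappa} can be solved explicitly. Normalize $\int\sqrt V\,dx=1/L_0=\pi$, and use the variable $\sigma=\int_{-\infty}^x\sqrt V$ and the function $y=V^{\gamma/2}$, which vanishes at the ends of every component of $\{V>0\}$. Then
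$$\int V^{p-3}|V'|^2\,dx=\frac4{\gamma^2}\int_0^\pi|y'(\sigma)|^2\,d\sigma,\qquad\int V^p\,dx=\int_0^\pi y^2\,d\sigma .$$
By the Poincar\'e inequality the optimal profile is $V=c\,(\sin\sigma)^{2/\gamma}$, which has compact support in $x$. Hence for $\gamma>2$
$$L^{(N)}=L\Big(1-\frac{(\gamma^2-\frac14)(\gamma-\frac32)}{3\gamma^2}\,N^{-2}+o(N^{-2})\Big).$$
\end{exam}

\begin{exam}
The gradient term allows one to subtract a fraction of a Hardy weight without changing the sharp constant. For $d\ge3$ and $\gamma\ge3/2$,
$$\Tr\Big(-\Delta-\beta\,\frac{(d-2)^2}{4|x|^2}-V\Big)_-^\gamma\le L\int V_+^p\,dx.$$
To see this, apply \eqref{dualN} below, with $N$ finite, to the sum of $V$ and a truncation of the singular term, and use the Hardy inequality for $\sqrt\rho$.
\end{exam}

\section{Proof of the results}\label{sproo}

We first fix some notation. Given $s>0$ and $V\in L^p$, let now $\lambda_j,\psi_j$ be the negative eigenvalues and real orthonormal eigenfunctions of $H=-s^2\Delta-V$. For a function $m$ vanishing on $[0,\infty[$ we set
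$$\rho_m=s^d\sum_jm(\lambda_j)\psi_j^2,\qquad\langle m\rangle(v)=\int m(|\xi|^2-v)\,\frac{d\xi}{(2\pi)^d}.$$
We write $f(E)=E_-^\gamma$ and $n=-f'$, so that $\langle f\rangle(v)=Lv_+^p$. For $\rho\in L^{p'}_+$ let
\begin{align*}
T(\rho)&=\sup_{V\in L^p}\int\big(V\rho-L|V|^p\big)\,dx=(p-1)L\int\Big(\frac\rho{pL}\Big)^{p'}dx,\\
I(\rho)&=\sup_{g\in C_c^\infty(\R^d;\R^d)}\int\big(\dive g-|g|^2\big)\rho\,dx=\int|\nabla\sqrt\rho|^2\,dx.
\end{align*}
The last equality is the usual dual formula for the Fisher information. It shows that $I$ is lower semicontinuous.

If $\phi\ge0$ is convex, of class $C^1$, and vanishes on $[0,\infty[$, Jensen's inequality in the states $\psi_j$ gives, for every $Z\in L^p$ and every finite $N$,
\be\label{tangent}
\Tr\phi(H-Z)\ge\sum_{j\le N}\phi\Big(\lambda_j-\int Z\psi_j^2\,dx\Big)\ge\sum_{j\le N}\Big(\phi(\lambda_j)-\phi'(\lambda_j)\int Z\psi_j^2\,dx\Big).
\ee
With \eqref{LW} this shows that $\rho_n\in L^{p'}$ for $\gamma\ge3/2$. So we may take $N=\infty$ whenever $|\phi'|\le Cn$.

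In Lemmas \ref{ltheta} to \ref{lliminf} we assume $\gamma>2$. Then, as in \cite{AL},
\be\label{AL}
f(E)=\int_0^\infty w(t)\,(E+t)_-^2\,dt,\qquad w(t)=\tfrac12n''(-t)=\tfrac12\gamma(\gamma-1)(\gamma-2)\,t^{\gamma-3}.
\ee
For $t>0$ the quantity $\Tr(H+t)_-^2$ is convex in $(s^2,V)$ and involves finitely many eigenvalues, so its directional derivatives are given by the Feynman--Hellmann formula. These can be integrated in $t$, by monotone convergence of the difference quotients. Therefore $R_s$ is convex, continuous and G\^ateaux differentiable on $L^p$, with gradient $\rho_n$, and
\be\label{Phi}
-s\,\frac{d}{ds}R_s(V)=\Phi_s(V):=s^d\sum_j\Big(2n(\lambda_j)\,\|s\nabla\psi_j\|_{L^2}^2-d\,f(\lambda_j)\Big).
\ee
By convexity and \eqref{LW}, the map $s\mapsto R_s(V)$ is locally Lipschitz, uniformly for $V$ in bounded subsets of $L^p$.

For $a<b$ we define
\be\label{theta}
\theta(a,b)=\theta(b,a)=n(a)+n(b)-\frac2{b-a}\int_a^bn(t)\,dt=\int_a^b\frac{(t-a)(b-t)}{b-a}\,n''(t)\,dt,
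\ee
and $\theta(a,a)=0$. The last expression shows that $\theta$ is nonnegative and does not decrease when $[a,b]$ is enlarged.

\begin{lemm}\label{ltheta}
(i) With $\beta_0=\frac{\gamma-2}{3(\gamma-1)}$ we have, for all $a,b\in\R$,
$$\beta_0\big(n(a)-n(b)\big)^2\le\theta(a,b)\big(n(a)+n(b)\big).$$
(ii) Let $\chi,\tilde\chi\in C_c^\infty(]-\infty,0[)$ take values in $[0,1]$, with $\tilde\chi=1$ near $\spt\chi$, and let $\eta>0$. Set $m(E)=\int_E^\infty\chi n''\,dt$ and $h=3\chi n''+\eta\tilde\chi$. Then there is $C\ge0$ such that, for all $a,b\in\R$,
\be\label{twopoint}
\big(m(a)-m(b)\big)^2\le\theta(a,b)\Big(h(a)+h(b)+C(b-a)\big(n(a)-n(b)\big)\Big).
\ee
\end{lemm}

\begin{proof}
(i) By the monotonicity of $\theta$ we may assume $a<b\le0$. Write $n(a)=A(1+e)$ and $n(b)=A(1-e)$ with $0<e\le1$, and let $\alpha=3\beta_0\in\,]0,1[$. Under the substitution $n(t)=A(1+z)$ the measure $dt$ becomes a multiple of $(1+z)^{-\alpha}dz$ on $[-e,e]$. Hence
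$$\theta(a,b)=2A\,\frac{\int_0^ez\,k_-(z)\,dz}{\int_0^ek_+(z)\,dz},\qquad k_\pm(z)=(1-z)^{-\alpha}\pm(1+z)^{-\alpha}.$$
By the concavity of $\tanh$ on $[0,\infty[$ we have $k_-/k_+=\tanh(\alpha\tanh^{-1}z)\ge\alpha z$. Since $k_+$ is increasing, the average of $z^2$ with weight $k_+$ is at least $e^2/3$. Thus $\theta(a,b)\ge2A\beta_0e^2$, which is the claim.

(ii) We may assume that $a<b$ and that $[a,b]$ meets $\spt\chi$. As $b-a\to0$ we have, uniformly among such intervals,
$$\frac{(m(a)-m(b))^2}{\theta(a,b)}=6\chi^2(a)n''(a)+o(1),\qquad h(a)+h(b)=6\chi(a)n''(a)+2\eta+o(1).$$
So \eqref{twopoint} holds with $C=0$ when $b-a\le\delta$, for some small $\delta>0$. If $b-a>\delta$, then $[a,b]$ contains an interval of length $\delta$ which meets $\spt\chi$. Both $\theta(a,b)$ and $(b-a)(n(a)-n(b))$ are then bounded below by a positive constant. As $m$ is bounded, it suffices to take $C$ large.
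\end{proof}

\begin{lemm}\label{lcomm} (Commutator estimate)
We have $\Phi_s(V)\ge0$. Moreover, let $m$ and $h\ge0$ be continuous functions, bounded in modulus by a multiple of $n$, which satisfy \eqref{twopoint} for some $C\ge0$. Then for every $g\in C_c^\infty(\R^d;\R^d)$
\be\label{comm}
\Big(\int\rho_m\dive g\,dx\Big)^2\le\frac{2\Phi_s(V)}{s^2}\Big(\int|g|^2\rho_h\,dx+Cs^2\int|\nabla g|^2\rho_n\,dx\Big).
\ee
In particular
\be\label{fisher}
\Phi_s(V)\ge2\beta_0s^2I(\rho_n).
\ee
\end{lemm}

\begin{proof}
We argue with $H+\delta$ in place of $H$, where $\delta>0$. The statement follows as $\delta\to0$, by monotone convergence in the two sums of \eqref{Phi} and by dominated convergence in the densities.

We write sums over $j,k$ as if $H+\delta$ had a basis of real eigenfunctions $\psi_k$ with eigenvalues $E_k$, and we set $B_{kj}=\langle\psi_k,B\psi_j\rangle$. This is only a notation. Each summand below vanishes unless one of the two indices belongs to one of the finitely many negative eigenvalues. For such an index, the sum over the other one stands for an integral with respect to the spectral measure of $H+\delta$.

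Let $P^r=s\,\partial_r$, which is skew-symmetric. For $E_j<0$ and for $\varphi\in C_c^\infty$ or $\varphi=x_r$, the eigenvalue equation and the exponential decay of $\psi_j$ give
\be\label{sumrule}
\sum_k(E_k-E_j)\,|\varphi_{kj}|^2=s^2\int|\nabla\varphi|^2\psi_j^2\,dx.
\ee
We also have $(H+\delta-E_j)\,x_r\psi_j=-2sP^r\psi_j$. So $P^r_{kj}=0$ when $E_k=E_j$, and \eqref{sumrule} with $\varphi=x_r$ becomes $\sum_k|P^r_{kj}|^2/(E_k-E_j)=1/4$. Inserting this in \eqref{Phi} and symmetrizing, we obtain the identity of Harrell and Stubbe
\be\label{HS}
\Phi_s=s^d\sum_{r,j,k}|P^r_{kj}|^2\Big(2n(E_j)-\frac{4f(E_j)}{E_k-E_j}\Big)=s^d\sum_{r,j,k}|P^r_{kj}|^2\,\theta(E_j,E_k)\ge0.
\ee
Next, an integration by parts and the skew-symmetry of $P^r$ yield
$$s\int\rho_m\dive g\,dx=-2s^d\sum_{r,j}m(E_j)\langle g^r\psi_j,P^r\psi_j\rangle=-s^d\sum_{r,j,k}\big(m(E_j)-m(E_k)\big)\,g^r_{kj}\,P^r_{kj}.$$
By \eqref{twopoint}, \eqref{HS} and the Cauchy--Schwarz inequality, the square of this quantity is at most $\Phi_s$ times
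$$s^d\sum_{r,j,k}\Big(h(E_j)+h(E_k)+C(E_k-E_j)\big(n(E_j)-n(E_k)\big)\Big)|g^r_{kj}|^2=2\int|g|^2\rho_h\,dx+2Cs^2\int|\nabla g|^2\rho_n\,dx,$$
where we used \eqref{sumrule}. This proves \eqref{comm}.

By Lemma \ref{ltheta}(i) we may choose $m=n$, $h=n/\beta_0$ and $C=0$. Then \eqref{comm} implies
$$\int\rho_n\dive g\,dx\le\int|g|^2\rho_n\,dx+\frac{\Phi_s}{2\beta_0s^2},$$
and \eqref{fisher} follows by taking the supremum over $g$.
\end{proof}

In particular $R_s(V)$ is nonincreasing in $s$, which is Stubbe's theorem \cite{Stu}. Let $\M$ be the class of smooth functions $m$ which vanish on $[0,\infty[$ and satisfy $m'\in C_c^\infty(]-\infty,0[)$.

\begin{lemm}\label{lweyl} (Local Weyl law)
Let $s_i>0$ and $V_i\in L^p_+$ be such that $V_i\to V$ in $L^p_{loc}$ and $L\int V_i^p\,dx-R_{s_i}(V_i)\to0$. Then, for $m\in\M$ and for $m=n$, the densities $\rho_m$ of $-s_i^2\Delta-V_i$ converge to $\langle m\rangle(V)$ in the sense of distributions.
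\end{lemm}

\begin{proof}
Let $m\in\M$ and $\phi_\pm(E)=f(E)\pm\eta\int_E^\infty m\,dt$. These functions have the form \eqref{AL}, with weights $w(t)\pm\frac\eta2m''(-t)$, which are nonnegative for small $\eta>0$. So $\phi_\pm$ are convex and nonnegative. By \eqref{LW} with exponent $2$, the deficits
$$\delta_i^\pm(Z)=\int\langle\phi_\pm\rangle(Z)\,dx-s_i^d\Tr\phi_\pm(-s_i^2\Delta-Z)$$
are nonnegative for every $Z\in L^p$. Since $\delta_i^+(V_i)+\delta_i^-(V_i)\to0$ by assumption, both terms tend to zero. For $\varphi\in C_c^\infty$ and $t\in\R$, we combine \eqref{tangent} with $\delta_i^\pm(V_i+t\varphi)\ge0$ and obtain
$$t\int\varphi\,\rho_{n\pm\eta m}\,dx\le\int\Big(\langle\phi_\pm\rangle(V_i+t\varphi)-\langle\phi_\pm\rangle(V_i)\Big)\,dx+\delta_i^\pm(V_i).$$
The function $\langle\phi_\pm\rangle$ is of class $C^1$, with derivative $\langle n\pm\eta m\rangle(v)\in[0,2pLv_+^{p-1}]$. Let $i\to\infty$, divide by $t$, and let $t\to0$ from both sides. This gives $\int\varphi\,\rho_{n\pm\eta m}\,dx\to\int\varphi\,\langle n\pm\eta m\rangle(V)\,dx$. Taking the sum and the difference of the two limits concludes the proof.
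\end{proof}

\begin{lemm}\label{lliminf} (Lower bound)
Let $\eps_i\to0$ and $V_i\in L^p_+$. Assume that $V_i(\cdot+x_i^l)\to V^l$ in $L^p_{loc}$ for $l=1,\dots,J$, where $|x_i^l-x_i^{l'}|\to\infty$ for $l\ne l'$. Then
$$\liminf_iD_{\eps_i}(V_i)\ge\sum_lW(V^l).$$
\end{lemm}

\begin{proof}
We may assume that $D_{\eps_i}(V_i)$ has a finite limit. By \eqref{LW} and \eqref{Phi},
$$L\,D_{\eps_i}(V_i)\ge\frac1{\eps_i^2}\int_0^{\eps_i}\Phi_s(V_i)\,\frac{ds}s=\int_0^1\frac{\Phi_{\tau\eps_i}(V_i)}{(\tau\eps_i)^2}\,\tau\,d\tau.$$
By Fatou's lemma it is enough to fix $\tau\in\,]0,1[$, to set $s_i=\tau\eps_i$, and to prove that
\be\label{Lambda}
\Lambda:=\liminf_is_i^{-2}\Phi_{s_i}(V_i)\ge2L\sum_lW(V^l).
\ee
Assume $\Lambda<\infty$. Since $R_{s_i}\ge R_{\eps_i}$, Lemma \ref{lweyl} applies to each of the translated sequences. We use \eqref{comm} with the functions $m,h\in\M$ of Lemma \ref{ltheta}(ii) and with $g=\sum_lg^l(\cdot-x_i^l)$, where $g^l\in C_c^\infty(\R^d;\R^d)$. The supports of the summands are disjoint for large $i$, and the term containing $C$ tends to zero. Letting $i\to\infty$ and then $\eta\to0$, we find
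$$\Big(\sum_l\int A(V^l)\dive g^l\,dx\Big)^2\le6\Lambda\sum_l\int|g^l|^2A'(V^l)\,dx,\qquad A=\langle m\rangle,\quad A'=\langle\chi n''\rangle.$$
By the Riesz representation theorem $A(V^l)\in W^{1,1}_{loc}$, with
$$\nabla A(V^l)=A'(V^l)Z^l,\qquad\sum_l\int A'(V^l)|Z^l|^2\,dx\le6\Lambda.$$
Fix $0<v_1<v_2$, and suppose that $\chi$ does not vanish identically on $]-v_1,0[$. Then $A$ is nondecreasing and $A'$ is continuous and positive on $[v_1,v_2]$. So the truncation $Y^l=\min\{\max\{V^l,v_1\},v_2\}$ is a Lipschitz function of $A(V^l)$, and the chain rule gives $\nabla Y^l=Z^l\,1_{\{v_1<V^l<v_2\}}$. As $\chi$ increases to $1$ on $]-\infty,0[$, the function $A'(v)$ increases to $\langle n''\rangle(v)=Lp(p-1)(p-2)v^{p-3}$. Therefore
$$Lp(p-1)(p-2)\sum_l\int(Y^l)^{p-3}|\nabla Y^l|^2\,dx\le6\Lambda.$$
Letting $v_1\to0$ and $v_2\to\infty$ we get $12L\sum_lW(V^l)\le6\Lambda$, which is \eqref{Lambda}.
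\end{proof}

\begin{lemm}\label{lapprox} (Approximation)
Let $p>2$ and $0\ne V\in L^p_+$ with $W(V)<\infty$. There are regular potentials $U_i$ such that $(U_i)_+\to V$ in $L^p$ and
$$\limsup_iW\big((U_i)_+\big)\le W(V),\qquad\limsup_i\int(U_i)_+^{d/2}\,dx\le\int V^{d/2}\,dx.$$
If $V^{(p-1)/2}\in H^1_0(\Omega)$ with $\Omega$ bounded, we may also require $\spt(U_i)_+\subset\Omega$.
\end{lemm}

\begin{proof}
Let $u=V^{(p-1)/2}$. Replacing $u$ by $(u-\delta)_+\in H^1$ and multiplying by a cutoff, we reduce to the case of compact support without increasing $\int V^{d/2}\,dx$. We then approximate $u$ in $H^1$ by nonnegative functions of $C_c^\infty$ (or of $C_c^\infty(\Omega)$) with uniformly bounded supports. All three functionals converge, so we may assume $u\in C_c^\infty$.

Since $p>2$, the averages $\frac1\delta\int_\delta^{2\delta}(V-t)^{p-3}1_{\{V>t\}}\,dt$ are bounded by a multiple of $V^{p-3}$ on $\{V>0\}$, and tend to $V^{p-3}$ as $\delta\to0$. Hence the average of $W((V-t)_+)$ over $t\in[\delta,2\delta]$ tends to $W(V)$. By Sard's theorem there are regular values $t_i\downarrow0$ of $V$ with $\limsup_iW((V-t_i)_+)\le W(V)$. Take $U_i=\varphi_i(V-t_i)$, where $\varphi_i$ is smooth and nondecreasing, is the identity on $[-t_i/3,\infty[$, and is constant on $]-\infty,-2t_i/3]$.
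\end{proof}

We can now prove the theorems of Section \ref{spres}.

\begin{proof}[Proof of Theorem \ref{thineq}]
The proof consists of three steps.

\medskip

{\bf Step 1. }Let $\gamma>2$ and $\rho\in L^{p'}_+$. We let $s$ vary while keeping the density $\rho$ fixed. Set
$$F(s)=\sup_{Z\in L^p}\Big\{\int Z\rho\,dx-R_s(Z)\Big\},$$
which is nondecreasing in $s$. We claim that
\be\label{dual}
F(1)\ge T(\rho)+\beta_0I(\rho).
\ee
We may assume $F(1)<\infty$. For $\delta>0$ and $0<s\le1$, the concave problem
$$F_\delta(s)=\max_{Z\in L^p}\Big\{\int Z\rho\,dx-R_s(Z)-\delta\int|Z|^p\,dx\Big\}$$
has a solution $Z_{s,\delta}$. Since $F_\delta(s)\ge0$, we have $\delta\int|Z_{s,\delta}|^p\,dx\le F(1)$. By the Euler--Lagrange equation, the density $\rho_n$ of $-s^2\Delta-Z_{s,\delta}$ is
$$\rho_{s,\delta}=\rho-\delta p\,|Z_{s,\delta}|^{p-2}Z_{s,\delta},\qquad\text{so that}\qquad\|\rho_{s,\delta}-\rho\|_{L^{p'}}\le p\,\delta^{1/p}F(1)^{1/p'}.$$
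The function $F_\delta$ is locally Lipschitz. At each point of differentiability, \eqref{Phi} and \eqref{fisher} give
$$F_\delta'(s)=\frac1s\,\Phi_s(Z_{s,\delta})\ge2\beta_0s\,I(\rho_{s,\delta}).$$
Thus, along a sequence $\delta\to0$, we have $\liminf F_\delta'(s)\ge2\beta_0s\,I(\rho)$ for almost every $s$. On the other hand, by \eqref{LW},
$$\inf_sF_\delta(s)\ge\sup_{Z\in L^p}\int\big(Z\rho-(L+\delta)|Z|^p\big)\,dx,$$
and the right-hand side tends to $T(\rho)$. Since $F(1)\ge F_\delta(1)=F_\delta(0^+)+\int_0^1F_\delta'\,ds$, Fatou's lemma yields \eqref{dual}.

\bigskip

{\bf Step 2. }We show that for $\gamma\ge3/2$, $p>5/2$, $Z\in L^p$ and $g\in C_c^\infty(\R^d;\R^d)$,
\be\label{hardy}
R_1\big(Z+\beta(\dive g-|g|^2)\big)\le L\int Z_+^p\,dx.
\ee
First let $\gamma>2$. Set $Y=Z+\beta_0(\dive g-|g|^2)$, and let $\rho$ be the density $\rho_n$ of $-\Delta-Y$. By \eqref{tangent} the supremum defining $F(1)$ is attained at $Y$. Hence \eqref{dual} gives
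$$R_1(Y)\le\int Y\rho\,dx-T(\rho)-\beta_0I(\rho)\le\int Z\rho\,dx-T(\rho)\le L\int Z_+^p\,dx.$$
This is \eqref{hardy} with $\beta_0$ in place of $\beta$.

In general, let $k$ realize the maximum in \eqref{beta}. Then $\gamma+k/2>2$, and the constant $\beta_0$ for this exponent is $\beta_k=\frac{2\gamma+k-4}{3(2\gamma+k-2)}$. Let $S$ be a set of $d-k$ coordinates. We apply \eqref{lift}, and then the inequality just proved in the variables of $S$, with exponent $\gamma+k/2$. We get
$$R_1\Big(Z+\beta_k\sum_{r\in S}\big(\partial_rg^r-(g^r)^2\big)\Big)\le L\int Z_+^p\,dx.$$
Since $R_1$ is convex and $\beta=\frac{d-k}d\beta_k$, averaging over $S$ proves \eqref{hardy}.

\bigskip

{\bf Step 3. }Let $\rho=pLU^{p-1}=\sum_{j\le N}n(\lambda_j)\psi_j^2$. By \eqref{hardy} with $Z=U$ and by \eqref{tangent},
$$L\int U^p\,dx\ge\sum_{j\le N}|\lambda_j|^\gamma+\int\big(U+\beta(\dive g-|g|^2)-V\big)\rho\,dx.$$
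Taking the supremum over $g$ we obtain
\be\label{dualN}
\sum_{j\le N}|\lambda_j|^\gamma+\beta I(\rho)\le\int V\rho\,dx-T(\rho)=L\int\big(pVU^{p-1}-(p-1)U^p\big)\,dx.
\ee
Finally, for $a,b\ge0$ and $p\ge2$,
$$a^p-pab^{p-1}+(p-1)b^p=p(p-1)\int_b^a(a-t)\,t^{p-2}\,dt\ge|a-b|^p,$$
as one sees by replacing $t^{p-2}$ with $(t-\min\{a,b\})^{p-2}$. Taking $a=V_+$ and $b=U$, we deduce \eqref{main} from \eqref{dualN}.
\end{proof}

Applied to $V(\eps\,\cdot)$ with $V\in L^p_+$, Theorem \ref{thineq} takes the form
\be\label{maineps}
\frac{\eps^d}L\sum_{j\le N}|\lambda_j|^\gamma+\int\big|V-u^{2/(p-1)}\big|^p\,dx+p\beta\eps^2\int|\nabla u|^2\,dx\le\int V^p\,dx.
\ee
Here $\lambda_j,\psi_j$ refer to $-\eps^2\Delta-V$, and $u\ge0$ is defined by $pL\,u^2=\eps^d\sum_{j\le N}n(\lambda_j)\psi_j^2$.

\begin{proof}[Proof of Theorem \ref{thgamma}]
For (i) we use \eqref{maineps} with $N=\infty$. It provides functions $u_i$, bounded in $L^q$ and with gradients bounded in $L^2$, such that $V_i-u_i^{2/(p-1)}\to0$ in $L^p$. By Rellich's theorem $(u_i)$ is relatively compact in $L^q_{loc}$, and (i) follows. Assertion (ii) is Lemma \ref{lliminf} with $J=1$. For (iii), note that $D_\eps(U_+)\le D_\eps(U)$ by the min-max principle. The conclusion then follows from \eqref{HR}, Lemma \ref{lapprox}, a diagonal argument and (ii).
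\end{proof}

\begin{proof}[Proof of Theorem \ref{thrank}]
Set $\kappa_N=N^{2/d}(1-L^{(N)}/L)$. In the first two steps we only assume $\gamma\ge3/2$ and $p>5/2$.

\medskip

{\bf Step 1. }Let $U$ be regular and $\delta>0$, and define $\eps$ by $N\eps^d=(1+\delta)L_0\int U_+^{d/2}\,dx$. By Weyl's law, $-\eps^2\Delta-U$ has at most $N$ negative eigenvalues when $N$ is large. Testing with $U_+(\eps\,\cdot)$ and using \eqref{HR}, we get
$$L^{(N)}\int U_+^p\,dx\ge R_\eps(U)=L\Big(\int U_+^p\,dx-\eps^2W(U_+)+o(\eps^2)\Big).$$
Letting $\delta\to0$ and using Lemma \ref{lapprox}, we conclude that $\limsup_N\kappa_N\le\kappa<\infty$.

\bigskip

{\bf Step 2. }Let now $\eps=N^{-1/d}$ and $\tilde V_N=V_N(\cdot/\eps)$. Then $\int\tilde V_N^p\,dx=1$, and the eigenvalues of $-\eps^2\Delta-\tilde V_N$ satisfy $\eps^d\sum_{j\le N}|\lambda_j|^\gamma=L^{(N)}$. Inequality \eqref{maineps} provides functions $u_N$ with
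\be\label{uN}
\int\big|\tilde V_N-u_N^{2/(p-1)}\big|^p\,dx+p\beta\eps^2\int|\nabla u_N|^2\,dx\le\eps^2\kappa_N.
\ee
In particular $\|u_N\|_{L^q}\to1$. By H\"older's inequality,
$$pL\int u_N^2\,dx=\frac\gamma N\sum_{j\le N}|\lambda_j|^{\gamma-1}\le\gamma L^{1-1/\gamma}.$$
The Gagliardo--Nirenberg inequality now bounds $\|\nabla u_N\|_{L^2}$ away from zero. Hence $\liminf_N\kappa_N>0$. This proves the first assertion, and also that $\kappa>0$.

The sequence $(u_N)$ is bounded in $H^1$. By the profile decomposition in $H^1$ (see \cite{HK}), every subsequence has a further subsequence with the following property. There are at most countably many nonzero functions $u^l$, and mutually diverging sequences of points $x_N^l$, such that $u_N(\cdot+x_N^l)\to u^l$ weakly in $H^1$ and $\sum_l\|u^l\|_{L^q}^q=1$. Setting $V^l=(u^l)^{2/(p-1)}$, we deduce from \eqref{uN} that
\be\label{profiles}
\tilde V_N(\cdot+x_N^l)\to V^l\quad\text{in }L^p_{loc},\qquad\sum_l\int(V^l)^p\,dx=1.
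\ee
In particular the function $(x,y)\mapsto\tilde V_N(x_N^1+x+\eps y)-V^1(x)$ tends to zero in $L^p_{loc}(\R^{2d})$. Along a subsequence it then tends to zero in $L^p_{loc}(dy)$ for almost every $x$. Choosing such an $x$ with $V^1(x)>0$ proves Remark \ref{local}.

\bigskip

{\bf Step 3. }Let $\gamma>2$. Since $D_\eps(\tilde V_N)\le\kappa_N$, Lemma \ref{lliminf} gives $\sum_lW(V^l)\le\liminf\kappa_N$ along the subsequence.

We next count the eigenvalues used by each profile. By \eqref{LW} we have $\eps^d\sum_{j>N}|\lambda_j|^\gamma\le L-L^{(N)}\to0$. If $m\in\M$ and $0\le m\le1$, then $m$ is bounded by a multiple of $f$, and so $\int\rho_m\,dx\le\eps^dN+o(1)=1+o(1)$. Lemma \ref{lweyl} yields $\sum_l\int\langle m\rangle(V^l)\,dx\le1$. Letting $m$ increase to $1$ on $]-\infty,0[$ we obtain
$$\sum_l\nu_l\le1,\qquad\text{where }\nu_l=L_0\int(V^l)^{d/2}\,dx>0.$$
By Step 1, the definition of $\kappa$ and \eqref{profiles},
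$$\kappa\ge\limsup\kappa_N\ge\liminf\kappa_N\ge\sum_lW(V^l)\ge\kappa\sum_l\nu_l^{-2/d}\int(V^l)^p\,dx\ge\kappa.$$
So equality holds throughout. Since the initial subsequence was arbitrary, $\kappa_N\to\kappa$. Equality also forces $\nu_l=1$ for every $l$. Hence there is a single profile $V^1$; it minimizes \eqref{kappa} and satisfies $\int(V^1)^p\,dx=1$. No mass is lost, so the convergence in \eqref{profiles} is strong in $L^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thsupp}]
Let $\eps=M^{-1/(2p)}$ and $\tilde V=\eps^2V$. Then $\sum_j|\lambda_j(V)|^\gamma=MR_\eps(\tilde V)$. So the maximal value is $LM(1-\eps^2c_\eps)$, where
$$c_\eps=\min\Big\{D_\eps(\tilde V)+\frac1{\eps^2}\Big(1-\int\tilde V^p\,dx\Big)\ :\ \tilde V\ge0,\ \spt\tilde V\subset K,\ \int\tilde V^p\,dx\le1\Big\}.$$
Let $c=\frac{p(p-2)}{3(p-1)}\mu(\Omega)$. We apply Lemma \ref{lapprox} to $u^{2/(p-1)}$, where $u\ge0$ is a minimizer of \eqref{lane}, and we normalize the resulting potentials. Then \eqref{HR} gives $\limsup c_\eps\le c$.

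Both terms in $c_\eps$ are nonnegative, so they stay bounded along the optimal potentials. By Theorem \ref{thgamma}, every sequence of rescaled optimal potentials has a subsequence converging in $L^p$ to some $V$ supported in $K$, with $\int V^p\,dx=1$ and $W(V)\le\liminf c_\eps$. Since $\Omega$ is Lipschitz, $V^{(p-1)/2}\in H^1_0(\Omega)$, and thus $W(V)\ge c$. Therefore $c_\eps\to c$, and $V^{(p-1)/2}$ is a minimizer of \eqref{lane}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thone}]
Here $f(E)=E_-$ and $p=1+d/2$. Let $\Sigma=\{|\xi|^2=V(x)\}$, endowed with the measure $d\nu=(2\pi)^{-d}\delta(|\xi|^2-V)\,dx\,d\xi$, which is invariant under the flow $\dot x=2\xi$, $\dot\xi=\nabla V$. For $z\in\Sigma$ let $\tau(z)\in\,]0,\infty]$ be the least period of its orbit. Since $\Sigma$ is compact and contains no fixed point, $\tau$ is lower semicontinuous and bounded away from zero.

\medskip

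{\bf Step 1. }We recall some standard semiclassical facts, for which we refer to \cite{DS,PR,HR1}. Let $\chi\in C_c^\infty(\R)$, with $0\le\chi\le1$, be equal to $1$ near $0$ and have small support. In this proof $\lambda_j,\psi_j$ also include the positive eigenvalues of $-\eps^2\Delta-V$ lying in $\spt\chi$. Let $\zeta$ be an even real Schwartz function whose Fourier transform equals $1$ near $0$ and has small support.
\begin{itemize}
\item[(a)] For smooth $\phi$ supported below the essential spectrum, $\eps^d\Tr\phi(-\eps^2\Delta-V)$ has an asymptotic expansion $\sum_k\eps^kc_k(\phi)$, with
$$c_0(\phi)=\int\langle\phi\rangle(V)\,dx,\qquad c_1=0,\qquad c_2(\phi)=\frac1{12}\int\langle\phi'''\rangle(V)|\nabla V|^2\,dx.$$
The distributions $c_k$ are smooth near $\spt\chi$. The function $E\mapsto\eps^{d-1}\sum_j\chi(\lambda_j)\zeta((E-\lambda_j)/\eps)$ has the expansion $\sum_k\eps^k\chi c_k$, uniformly in $E$, and decays rapidly away from $\spt\chi$.
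\item[(b)] Every interval of length $\eps$ contains $O(\eps^{1-d})$ eigenvalues belonging to $\spt\chi$.
\item[(c)] Let $a\in C_c^\infty(\R^{2d})$ be real, with Weyl quantization $a^w$, and assume $\tau>t$ on $\Sigma\cap\spt a$. If $G$ is a Schwartz function with Fourier transform supported in $[-t,t]$, then
\be\label{trace}
\eps^{d-1}\sum_j\chi(\lambda_j)\,G(\lambda_j/\eps)\,\|a^w\psi_j\|_{L^2}^2\to\int_\R G\,dE\int_\Sigma a^2\,d\nu.
\ee
\end{itemize}
Formula \eqref{trace} extends to every $G\in L^1(\R)$ with Fourier transform supported in $[-t,t]$. Indeed $\sum_{k\in\mathbb Z}\sup_{[k,k+1]}|G|$ is finite for such a function. In this norm, $G$ is a limit of Schwartz functions whose Fourier transforms have slightly larger support. By (b), the same norm controls the left-hand side of \eqref{trace} uniformly in $\eps$.

The function $G_0=f-\zeta*f$ is continuous and rapidly decreasing. Its Fourier transform vanishes near $0$, so $\int G_0\,dE=0$. We write
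$$f(E)=(1-\chi(E))f(E)+\eps\chi(E)\,(\zeta*f)(E/\eps)+\eps\chi(E)\,G_0(E/\eps)$$
and apply (a) to the first two terms. Since $p>2$, we have $c_2(f)=-LW(V_+)$, and therefore
\be\label{shell}
L\,D_\eps(V)=L\,W(V_+)-X_\eps+o(1),\qquad X_\eps=\eps^{d-1}\sum_j\chi(\lambda_j)\,G_0(\lambda_j/\eps).
\ee

\bigskip

{\bf Step 2. }We claim that
\be\label{selberg}
\limsup_{\eps\to0}X_\eps\le\frac1{24}\int_\Sigma\Big(\frac{2\pi}\tau\Big)^2d\nu.
\ee
(A description of such oscillating terms through the actions of the orbits is given in \cite{PP}; we only need a one-sided bound.) By \cite{Lit,CLV}, there is an entire function of exponential type $2\pi$ which majorizes $|E|$ on $\R$, with a difference of integral $1/12$. Since $f(E)=(|E|-E)/2$, for each $t>0$ we obtain by scaling a function $f_t\ge f$ of type $t$ with $\int(f_t-f)\,dE=\frac1{24}(2\pi/t)^2$. We may assume that $\hat\zeta$ is supported in $[-t_0,t_0]$ with $t_0<\min\tau$. For $t\ge t_0$, the function $G_t=f_t-\zeta*f$ is then integrable, has Fourier transform supported in $[-t,t]$, and satisfies
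$$G_t\ge G_0,\qquad\int G_t\,dE=\frac1{24}\Big(\frac{2\pi}t\Big)^2.$$
Let $\tau'$ be a continuous function on $\Sigma$ with $t_0\le\tau'<\tau$. By compactness there are finitely many real symbols $a_l$ and numbers $t_l$ such that $\sum_la_l^2=1$ near $\Sigma$ and $\tau'\le t_l<\tau$ on $\Sigma\cap\spt a_l$. For $\lambda_j$ near $0$ we have $\sum_l\|a_l^w\psi_j\|_{L^2}^2=1+O(\eps)$. Using (b) and the decay of $G_0$, we find
$$X_\eps\le\sum_l\eps^{d-1}\sum_j\chi(\lambda_j)\,G_{t_l}(\lambda_j/\eps)\,\|a_l^w\psi_j\|_{L^2}^2+o(1).$$
By \eqref{trace} this gives \eqref{selberg} with $\tau'$ in place of $\tau$. It remains to let $\tau'$ increase to $\tau$.

\bigskip

{\bf Step 3. }The orbits which meet $\{\xi=0\}$ fill a subset of $\Sigma$ of dimension at most $d<2d-1$, which is a null set. Every other periodic orbit projects to a closed regular curve of $\R^d$. Its unit tangent $\xi/|\xi|$ moves with speed $\omega=|\nabla^\perp V|/\sqrt V$, where $\nabla^\perp V$ is the component of $\nabla V$ orthogonal to $\xi$. By Fenchel's theorem \cite{Fen}, the total curvature $\int_0^\tau\omega\,dt$ of a closed curve is at least $2\pi$. Hence $(2\pi/\tau)^2\le\frac1\tau\int_0^\tau\omega^2\,dt$. We integrate over the set of periodic points and use the invariance of $\nu$:
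$$\int_\Sigma\Big(\frac{2\pi}\tau\Big)^2d\nu\le\int_\Sigma\omega^2\,d\nu=\frac{d-1}d\,Lp(p-1)\int_{\{V>0\}}V^{p-3}|\nabla V|^2\,dx=\frac{24(d-1)}{d(d-2)}\,L\,W(V_+).$$
Here we used that the $x$-marginal of $\nu$ has density $Lp(p-1)V_+^{p-2}$, that the direction of $\xi$ is uniformly distributed, and that $p-2=(d-2)/2$. Together with \eqref{shell} and \eqref{selberg}, this proves the lower bound. It is positive because $d-1<d(d-2)$ for $d\ge3$. The last assertion follows by taking $\alpha=\eps^{-2}$.
\end{proof}

\end{document}
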